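# Bidding games with charging: Borel determinacy and PSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Goharshady, Henzinger and Mallik introduced bidding games with charging and studied their threshold budgets for reachability and Büchi objectives. We prove that thresholds exist for every Borel objective. For parity, Rabin, Streett and Muller objectives, we prove that the threshold problem is PSPACE-complete under Richman, poorman and taxman bidding. Under Richman bidding, reachability is coNP-complete, Büchi is $\Sigma_2^p$-complete, and parity with $d\ge2$ priorities is complete for the $d$-th level of the polynomial hierarchy. All lower bounds hold even when the threshold is promised to be 0 or 1.

## 1. Introduction

### The model

We use the model of [1]. An *arena* is a finite directed graph on a vertex set $V$, with charges $R_1,R_2:V\to\mathbb R_{\ge0}$. Every vertex $v$ has a nonempty successor set $N(v)$. Put $n=|V|$ and $a_v=1+R_1(v)+R_2(v)$. Fix a tax rate $\tau\in[0,1]$. Richman bidding is the case $\tau=0$, and poorman bidding is the case $\tau=1$.

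In configuration $(v,B)$, the token is at $v$, Player 1 has budget $B\in[0,1]$, and Player 2 has $1-B$. A round has three steps.

1. The budgets are charged to $\beta=(B+R_1(v))/a_v$ and $1-\beta$.
2. The players bid simultaneously within their budgets. The higher bidder moves the token to a successor.
3. If the winning bid is $b$, Player 1's budget becomes $\frac{\beta-b}{1-\tau b}$ if he won the bidding, and $\frac{\beta+(1-\tau)b}{1-\tau b}$ otherwise.

The degenerate case $\tau=b=1$ never occurs under the strategies we construct.

An *objective* $W\subseteq V^\omega$ is the set of paths won by Player 1. A player *forces* an outcome if a pure strategy guarantees it against all opposing actions and all resolutions of ties.

A *Muller* objective requires the set of vertices visited infinitely often to belong to a family $\mathcal M\subseteq2^V$. As an input, $\mathcal M$ is given by a Boolean circuit, so parity, Rabin and Streett objectives are special cases. In a parity objective, Player 1 wins if the highest priority seen infinitely often is even.

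### Previous results

The threshold $\mathrm{Th}(v)$, when it exists, separates the budgets with which Player 1 wins from those with which he loses. The problem THRESH asks whether $\mathrm{Th}(v)\le\frac12$, for rational data given in binary.

To my knowledge, the best previous results for games with charging are those of Avni, Goharshady, Henzinger and Mallik [1]. They prove that thresholds exist for reachability and safety, and state the same for Büchi and co-Büchi. They give the following bounds.

| Objective | Richman | General $\tau$ |
|---|---|---|
| Reachability / safety | in coNP / in NP | in PSPACE |
| Büchi / co-Büchi | in $\Pi_2^p$ / in $\Sigma_2^p$ (see below) | in 2EXPTIME |
| Rabin / Streett | NP-hard / coNP-hard, no upper bound | no upper bound |

They leave parity, Rabin, Streett and mean-payoff objectives open. They also ask whether the Richman problem lies in NP ∩ coNP, and whether it is related to stochastic games.

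Without charging, Richman parity games are in NP ∩ coNP [2, 3]. Asadi et al. [4] recently extended this bound to arenas with both bidding and turn-based vertices. Brice et al. [5] study multiplayer bidding games with bounded horizon. Neither paper settles the questions above.

### New results

**Theorem 1.** For every arena, tax rate, Borel objective $W$ and vertex $v$, there is a number $\mathrm{Th}(v)\in[0,1]$ with the following property. From $(v,B)$, Player 1 forces $W$ if $B>\mathrm{Th}(v)$, and Player 2 forces its complement if $B<\mathrm{Th}(v)$.

This covers all $\omega$-regular objectives and all mean-payoff threshold objectives.

**Theorem 2.** For every rational $\tau\in[0,1]$, THRESH is PSPACE-complete for each of the classes of parity, Rabin, Streett and Muller objectives.

**Theorem 3.** Under Richman bidding, THRESH has the following complexity, where $d\ge2$ is fixed.

| Objective of Player 1 | Complete for |
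|---|---|
| Safety | NP |
| Reachability | coNP |
| Büchi | $\Sigma_2^p$ |
| Co-Büchi | $\Pi_2^p$ |
| Parity with $d$ consecutive priorities, the highest even | $\Sigma_d^p$ |
| Parity with $d$ consecutive priorities, the highest odd | $\Pi_d^p$ |

All lower bounds in Theorems 2 and 3 hold for every $\tau$, even under the promise $\mathrm{Th}(v)\in\{0,1\}$.

Consequently, unless NP = coNP, Richman reachability with charging is not in NP and has no polynomial-time reduction to simple stochastic games.

These results also correct two statements in [1].

- Section 4 of [1] derives the existence of Büchi thresholds by identifying them with limits of bounded-visit thresholds. That identification is false (Example 9).
- The Richman upper bounds for Büchi and co-Büchi must be interchanged. By Theorem 3, the stated bounds would imply $\Sigma_2^p=\Pi_2^p$.

Our proofs do not rely on the theorems of [1].

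### Methods and credit

The one-round operator and bid in Section 2 come from [1]. The auxiliary game in Section 3 adapts Martin's argument for Blackwell games [7] and resembles the fixpoint games of [8]. The recursion over subarenas follows McNaughton [9], using the "frugal" exit conditions of [1, 10].

The idea that a least fixed point can search for the first satisfying assignment appears in [11], for monotone functions given by arbitrary Boolean circuits. We implement such a search with the monotone operations available in an arena, and then nest it. The NP-hardness results for min/max equations in [12] concern a different problem, feasibility over $\mathbb R^n$.

The main step in the upper bound is a rigidity theorem (Section 5). It places the threshold vector in a finite set defined with only two quantifier blocks, however complicated the Muller condition is. Its proof uses a sliding argument of the kind familiar from maximum principles.

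## 2. One round

Vectors are ordered coordinatewise. Write $\operatorname{cl}(t)=\min(1,\max(0,t))$. For $0\le m\le M\le1$, put
$$P(m,M)=\frac{M+(1-\tau)m}{2-\tau+\tau(M-m)}.$$
Define $F:[0,1]^V\to[0,1]^V$ by
$$F_v(x)=\operatorname{cl}\Big(a_v\,P\big(\min_{N(v)}x,\ \max_{N(v)}x\big)-R_1(v)\Big).$$

We have $P(m,m)=m$ and $1-P(m,M)=P(1-M,1-m)$. By the second identity, each statement below has a *dual*. To obtain it, exchange the players and their charges, complement $W$, and replace every budget $x$ by $1-x$.

**Lemma 4.** Let $m,M$ be the minimum and maximum of $x$ on $N(v)$, and let $m',M'$ be those of $x'$. Suppose $m\le m'$ and $M\le M'$. Then $F_v(x)\le F_v(x')$. If $F_v(x)=F_v(x')\in(0,1)$, then $m=m'$ and $M=M'$.

*Proof.* Write $P(m,M)=\alpha/(\alpha+\gamma)$, where
$$\alpha=M+(1-\tau)m,\qquad \gamma=(1-m)+(1-\tau)(1-M).$$
Define $\alpha',\gamma'$ likewise. Then $0\le\alpha\le\alpha'$ and $\gamma\ge\gamma'\ge0$, which gives the inequality.

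In the equality case, the two values of $P$ agree and lie in $(0,1)$. So all four numbers are positive and $\alpha/\gamma=\alpha'/\gamma'$. Hence $\alpha=\alpha'$, which gives $M=M'$, and $\gamma=\gamma'$, which gives $m=m'$. ∎

**Lemma 5.** If $B>F_v(x)$, then from $(v,B)$ Player 1 can force the next configuration $(u,B')$ to satisfy $B'>x_u$. Dually, if $B<F_v(x)$, Player 2 can force $B'<x_u$.

*Proof.* Let $m,M$ be the minimum and maximum of $x$ on $N(v)$, and let $P=P(m,M)$. Since $F_v(x)<B\le1$, we have $B>a_vP-R_1(v)$. Thus $\beta>P$. Put
$$b=\frac{M-m}{2-\tau+\tau(M-m)}.$$
Direct calculation gives
$$P-b=m(1-\tau b),\qquad P+(1-\tau)b=M(1-\tau b).$$
In particular $b\le P<\beta$, so Player 1 can bid $b$.

If he wins, he moves to a successor minimizing $x$, and his budget exceeds $m$. If he loses to a bid $b'\ge b$, his budget is
$$\frac{\beta+(1-\tau)b'}{1-\tau b'}\ \ge\ \frac{\beta+(1-\tau)b}{1-\tau b}\ >\ M.\qquad∎$$

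## 3. Existence and characterization of thresholds

Fix a Borel objective $W$. For $U\subseteq V$ and $p\in[0,1]^V$, the *stopped game* $G(U,p)$ ends at the first configuration $(u,B)$ with $u\notin U$. Player 1 then wins if $B>p_u$, Player 2 wins if $B<p_u$, and neither wins if $B=p_u$. A play that stays in $U$ forever is decided by $W$.

**Proposition 6.** There is a unique vector $T_U(p)\in[0,1]^V$ such that, in $G(U,p)$ from $(v,B)$, Player 1 forces a win if $B>T_U(p)_v$ and Player 2 forces a win if $B<T_U(p)_v$.

Theorem 1 is the case $U=V$.

*Proof.* Uniqueness holds because the players cannot both force a win. For existence, consider the following turn-based game on positions $(v,r)\in V\times[0,1]$.

- If $v\notin U$, the game ends. Player 1 wins if $r>p_v$, and Player 2 wins otherwise.
- If $v\in U$, Player 1 chooses $x\in[0,1]^V$ with $F_v(x)<r$. Player 2 then chooses the next position $(u,r')$, with $u\in N(v)$ and $r'>x_u$.

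A player who cannot move loses. Infinite plays are decided by $W$.

Martin's theorem states that perfect-information games with Borel winning sets are determined, over arbitrary sets of moves with the discrete topology [6]. It applies to this game.

Suppose Player 1 wins from $(v,r)$, and let $B\ge r$. He also wins from position $(v,B)$, using the same first move. In the bidding game, he applies Lemma 5 to the vector $x$ prescribed by his strategy. He treats the resulting configuration as Player 2's answer, which is legal by that lemma. Repeating this wins $G(U,p)$ from $(v,B)$.

Suppose instead that Player 2 wins from $(v,r)$, and let $B<r$. She maintains an auxiliary play consistent with her winning strategy. Its current vertex is the actual vertex, and its current number $r$ exceeds the actual budget $B$.

At a vertex $v\in U$, given the auxiliary history so far, define
$$y_u=\sup\{r':\text{her strategy answers some legal }x\text{ by }(u,r')\},$$
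with $\sup\emptyset=0$. Then $F_v(y)\ge r$. Otherwise $y$ would be a legal move, and her answer $(u,r')$ to it would have $r'>y_u$, contrary to the definition of $y_u$.

Thus $B<F_v(y)$. By Lemma 5, she forces a next configuration $(u,B')$ with $B'<y_u$. By the definition of $y_u$, some legal $x$ has an answer $(u,r')$ with $r'>B'$. She appends these two moves to the auxiliary play.

If the play stops at $u$, then $B'<r'\le p_u$. If it never stops, its path is outside $W$. In both cases she wins.

It follows that we can take $T_U(p)_v$ to be the infimum of those $r$ for which Player 1 wins from position $(v,r)$, with $\inf\emptyset=1$. ∎

From now on $W$ is a Muller objective. In particular, membership in $W$ does not depend on finite prefixes.

Reachability and safety also fit this setting. For reachability, the threshold vector is $T_U(0)$, where $U$ is the complement of the target and $W=\emptyset$. For safety, it is $T_U(1)$, where $U$ is the safe set and $W=V^\omega$.

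**Lemma 7.** Let $z=T_U(p)$.

**(a)** We have $z=p$ outside $U$. The vector $z$ is monotone in $p$. Its restriction to $U$ depends only on the values of $p$ at successors of $U$ that lie outside $U$.

**(b)** We have $F(z)=z$ on $U$.

**(c)** We have $T_{U'}(z)=z$ for every $U'\subseteq U$.

**(d)** Let $U_1,\dots,U_k\subseteq U$, with $k\ge1$. Suppose Player 1 wins every infinite path in $U$ that visits each set $U\setminus U_j$ infinitely often. If $F(x)\le x$ on $U$ and $T_{U_j}(x)\le x$ for all $j$, then $T_U(x)\le x$.

*Proof.* Part (a) follows from the definition of the stopped game.

For (b), let $v\in U$. If $B>F_v(z)$, Player 1 wins $G(U,p)$ by applying Lemma 5 once and then following a winning strategy. Dually, Player 2 wins if $B<F_v(z)$. Uniqueness gives $z_v=F_v(z)$.

For (c), suppose $B>T_{U'}(z)_v$. Player 1 first plays to win $G(U',z)$. If that game stops at $u$, his budget exceeds $z_u$, so he can go on to win $G(U,p)$. The dual argument and uniqueness give (c).

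For (d), suppose Player 1's budget exceeds the value of $x$ at the current vertex. He plays in phases, with $j$ running cyclically through $1,\dots,k$.

In phase $j$, he plays to win $G(U_j,x)$. If that game stops at $u$, possibly immediately, his budget exceeds $x_u$. If $u\notin U$, he has won $G(U,x)$. Otherwise he plays one round using Lemma 5 and $F_u(x)\le x_u$. His budget then still exceeds $x$, and he starts the next phase.

If one phase lasts forever, the path is in $W$ by prefix independence. If there are infinitely many phases, it is in $W$ by the hypothesis. ∎

**Corollary 8.** Let $U_1,\dots,U_k\subseteq U$, with $k\ge1$. Suppose Player $i$ wins every infinite path in $U$ that visits each $U\setminus U_j$ infinitely often.

**(a)** Call $x$ a *candidate* if $F(x)=x$ on $U$ and $T_{U_j}(x)=x$ for all $j$. Among the candidates that agree with $p$ outside $U$, the vector $T_U(p)$ is the least if $i=1$ and the greatest if $i=2$.

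**(b)** Suppose $k=1$ and $U_1=U\setminus\{v\}$, where $v\in U$. For $t\in[0,1]$, put
$$\Phi(t)=F_v\big(T_{U_1}(p[v\mapsto t])\big).$$
If $i=1$, then $T_U(p)_v$ is the least $t$ with $\Phi(t)\le t$. If $i=2$, it is the greatest $t$ with $\Phi(t)\ge t$.

*Proof.* By duality, assume $i=1$. The vector $z=T_U(p)$ is a candidate by Lemma 7(b,c). It is the least by Lemma 7(d).

For (b), Lemma 7(a–c) gives $\Phi(z_v)=z_v$. If $\Phi(t)\le t$, then $x=T_{U_1}(p[v\mapsto t])$ satisfies the hypotheses of Lemma 7(d). Hence $z_v\le x_v=t$. ∎

**Example 9 (bounded-visit thresholds need not converge to the Büchi threshold).** Take Richman bidding on four vertices, with
$$N(o)=\{u\},\quad N(u)=\{u,b\},\quad N(b)=\{b,\ell\},\quad N(\ell)=\{\ell\}.$$
The only nonzero charge is $R_1(u)=1$. The Büchi set is $\{o,b\}$.

Let $g_k$ be the threshold for at least $k\ge1$ visits, computed by the recursion in [1]. Then $g_k(\ell)=1$ and $g_k(b)=1-2^{1-k}$. The value $g_k(u)$ is the greatest solution of $t=\operatorname{cl}(t+g_k(b)-1)$, which is 0. Hence $g_k(o)=0$ for all $k$, and the formula of [1] assigns threshold 0 to $o$.

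The true Büchi threshold $z$ has $z_\ell=1$ and $z_b=(z_b+1)/2$, so $z_b=1$. By Lemma 7(c) and Corollary 8(b) with $U=\{u\}$, the value $z_u$ is the greatest $t$ with $\operatorname{cl}(t+z_b-1)\ge t$. Therefore $z_o=z_u=1$.

## 4. Lower bounds

We reduce from quantified Boolean formulas. The arena we construct does not depend on $\tau$.

### 4.1 Exact gates for every tax rate

The arena has two absorbing vertices $\mathbf0$ and $\mathbf1$, won by Players 1 and 2 respectively. Their thresholds are 0 and 1.

An acyclic gadget *computes* a function if the equations $x_v=F_v(x)$ at its vertices, together with $x_{\mathbf0}=0$ and $x_{\mathbf1}=1$, force its output to equal that function of its inputs. Edges point from a gate to its inputs.

**Maximum.** Let $M$ be the maximum of the inputs. Take a vertex $e$ with charges $(0,1)$, whose successors are the inputs and $\mathbf0$. Its value is
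$$y=2P(0,M)=\frac{2M}{2-\tau+\tau M}\in[0,1].$$
Substitution gives
$$P(y,1)=\frac{1+(1-\tau)y}{2-\tau y}=\frac{1+M}{2}.$$
So a second vertex with successors $e$ and $\mathbf1$ computes $M$ if its charges are $(1,0)$. With zero charges, it computes $(1+M)/2$.

**Minimum.** The dual gadgets compute the minimum $m$ of the inputs, and also $m/2$.

**Stretch.** Let $0\le l<h\le1$. A vertex with a single successor and charges $\big(\frac l{h-l},\frac{1-h}{h-l}\big)$ computes $t\mapsto\operatorname{cl}\big(\frac{t-l}{h-l}\big)$. In particular, we can compute $\operatorname{cl}(2t-\frac12)$.

**Shift.** Let $|\gamma|\le1$. First compute $(1+t)/4$ using the gadgets for $(1+M)/2$ and $m/2$. Then stretch with $l=(1-\gamma)/4$ and $h=(2-\gamma)/4$. The result is $\operatorname{cl}(t+\gamma)$. Constants are shifts of $\mathbf0$.

In the circuits below, adding a constant always denotes a shift.

### 4.2 Reading bits with monotone gates

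Put $\rho_k=2^{-k-2}$ and $J=[\frac14,\frac34]$. Define
$$Z_0=\{\tfrac12\},\qquad Z_k=\{c\pm\rho_k:c\in Z_{k-1}\}.$$
The *cell* of $c\in Z_k$ is $[c-\rho_k,c+\rho_k]$. The cells of level $k$ tile $J$, and each splits into two cells of level $k+1$.

Define
$$s_0(t)=t-\tfrac12,\qquad s_k(t)=|s_{k-1}(t)|-\rho_k.$$
By induction, $s_k(t)=\pm(t-c)$ on the cell of $c\in Z_k$, with a sign depending only on the cell. Thus the zeros of $s_k$ in $J$ are exactly the points of $Z_k$, and $s_k$ has opposite signs on the two halves of each level-$k$ cell.

Let $c\in Z_k$ encode the assignment to Boolean variables $y_1,\dots,y_k$ in which $y_i$ is true exactly when $s_{i-1}(c)<0$. For $l\ge k$, the points of $Z_l$ in the cell of $c$ encode exactly the extensions of this assignment to $y_1,\dots,y_l$.

Although $s_k$ is not monotone, our gates compute $t\pm s_k(t)$. Define
$$A_0^+=\operatorname{cl}(2t-\tfrac12),\qquad A_0^-=\tfrac12,$$
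$$G_k^+=\max(A_k^+,A_k^-),\qquad G_k^-=\min(A_k^+,A_k^-),$$
$$A_{k+1}^+=G_k^+-\rho_{k+1},\qquad A_{k+1}^-=G_k^-+\rho_{k+1}.$$
For $t\in J$, induction gives
$$A_k^\pm(t)=t\pm s_k(t),\qquad G_k^\pm(t)=t\pm|s_k(t)|.\tag{1}$$
No clamping occurs, because $|s_k|\le\frac14$ on $J$. The circuit up to level $k$ has $O(k)$ gates.

### 4.3 The reduction

Let $\Psi=Q_1Y_1\cdots Q_dY_d\,\psi$ be a quantified Boolean sentence. Its blocks are nonempty and alternate, and $\psi$ is in negation normal form. Number the variables in order. Let $k_j$ be the number of variables in the first $j$ blocks, with $k_0=0$, and put $w_j=\rho_{k_j}$.

Let $X_0$ be a gadget for the constant $\frac12$. Introduce uncharged vertices $X_1,\dots,X_d$.

Build a circuit $H_d$ from $\psi$ as follows. Replace $y_i$ by $A_{i-1}^+(X_d)$ and $\neg y_i$ by $A_{i-1}^-(X_d)$. Replace conjunction by maximum and disjunction by minimum.

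For $j=d,\dots,1$, give $X_j$ a single successor, the output of a circuit $C_j$. Also build a circuit $H_{j-1}$. If $Q_j=\exists$, these are
$$C_j=\max\Big(X_{j-1}-w_{j-1},\ \min\big(X_{j-1}+w_{j-1},\ \max(H_j,G^+_{k_j}(X_j))\big)\Big),$$
$$H_{j-1}=X_j-(w_{j-1}-w_j/2).$$
If $Q_j=\forall$, they are
$$C_j=\min\Big(X_{j-1}+w_{j-1},\ \max\big(X_{j-1}-w_{j-1},\ \min(H_j,G^-_{k_j}(X_j))\big)\Big),$$
$$H_{j-1}=X_j+(w_{j-1}-w_j/2).$$

The initial vertex $v_0$ is a stretch gate with input $H_0$ and $[l,h]=[\frac12-\frac{w_1}2,\frac12+\frac{w_1}2]$.

Give $X_1,\dots,X_d$ consecutive decreasing priorities, so that the priority of $X_j$ is even exactly when $Q_j=\exists$. All gadget vertices receive the priority of $X_d$. Give $\mathbf0$ an even priority and $\mathbf1$ an odd one.

For $d\ge2$, the last two priorities can be chosen among the $d$ already used. For $d=1$, the objective is to avoid $\mathbf1$ if $Q_1=\exists$, and to reach $\mathbf0$ if $Q_1=\forall$. The construction takes polynomial time.

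**Proposition 10.** $\mathrm{Th}(v_0)=0$ if $\Psi$ is true, and $\mathrm{Th}(v_0)=1$ otherwise.

*Proof.* Let *layer $j$* consist of $X_j$ and the new gadgets used for $C_j$ and $H_{j-1}$. Layer $d$ also includes the circuit $H_d$. Let $U_j$ be the union of layers $j,\dots,d$. Edges leaving $U_j$ lead only to $X_{j-1}$, $\mathbf0$ and $\mathbf1$.

For $1\le j\le d$, let $h_{j-1}(t)$ be the value of $T_{U_j}(p)$ at $H_{j-1}$, where $p$ gives these three exits the values $t,0,1$. Let $h_d(t)$ be the value of the circuit $H_d$ on input $t$.

For $c\in Z_{k_j}$, call $c$ *true* if $Q_{j+1}Y_{j+1}\cdots Q_dY_d\,\psi$ holds under the assignment encoded by $c$. Otherwise call it *false*. We prove by downward induction on $j$ that
$$h_j(c)<c\ \text{ if $c$ is true},\qquad h_j(c)>c\ \text{ if $c$ is false}.\tag{2}$$

For $j=d$, the corresponding statement holds for literals by (1). It is preserved by maximum for conjunctions and by minimum for disjunctions.

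Assume (2) for $j$. Give $X_{j-1}$ the exit value $c\in Z_{k_{j-1}}$, and let $t^*$ be the resulting value of $T_{U_j}$ at $X_j$. The vertex $X_j$ has the highest priority in $U_j$, so Corollary 8(b) applies. By Lemma 7(b,c), its function $\Phi(t)$ is the expression $C_j$ with
$$X_{j-1}=c,\qquad X_j=t,\qquad H_j=h_j(t).$$

*Case $Q_j=\exists$.* The inequality $\Phi(t)\le t$ fails for $t<c-w_{j-1}$ and holds for $t\ge c+w_{j-1}$. In the remaining interval, (1) and (2) show that it holds exactly at the true points of $Z_{k_j}$.

If $c$ is true, there is such a point, so $t^*\le c+w_{j-1}-w_j$. If $c$ is false, there is none, so $t^*=c+w_{j-1}$.

*Case $Q_j=\forall$.* The inequality $\Phi(t)\ge t$ fails for $t>c+w_{j-1}$ and holds for $t\le c-w_{j-1}$. In the remaining interval, it holds exactly at the false points of $Z_{k_j}$.

So $t^*=c-w_{j-1}$ if $c$ is true, and $t^*\ge c-w_{j-1}+w_j$ if $c$ is false.

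In both cases, the definition of $H_{j-1}$ gives
$$h_{j-1}(c)\le c-w_j/2\ \text{ if $c$ is true},\qquad h_{j-1}(c)\ge c+w_j/2\ \text{ if $c$ is false}.$$
This completes the induction.

By Lemma 7(c), $\mathrm{Th}(H_0)=h_0(\frac12)$. The last displayed inequalities, with $j=1$, show that the stretch at $v_0$ gives the claimed threshold. ∎

Quantified Boolean truth is PSPACE-complete. With $d$ blocks it is complete for $\Sigma_d^p$ or $\Pi_d^p$, according to the first quantifier [13]. A parity condition can be written in polynomial time as a Rabin, Streett or Muller condition. Proposition 10 therefore proves all lower bounds in Theorems 2 and 3.

## 5. Threshold vectors are rigid

Corollary 8 defines thresholds by a real formula with up to $n$ quantifier alternations. General quantifier elimination does not give a polynomial-space algorithm for such formulas. We show that each quantifier can be restricted to a simply defined finite set.

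Let
$$\mathrm{Fix}_U(p)=\{x\in[0,1]^V:\ x=p\text{ outside }U,\ \ F(x)=x\text{ on }U\}.$$
Two vectors $x,y$ have the same *order type* if $\operatorname{sign}(x_u-x_w)=\operatorname{sign}(y_u-y_w)$ for all $u,w\in V$.

Call $x\in\mathrm{Fix}_U(p)$ *flexible* if, for every $\delta>0$, there are $x',x''\in\mathrm{Fix}_U(p)$ within distance $\delta$ of $x$ such that:

- both have the order type of $x$;
- $x'\ne x$;
- $\operatorname{sign}(x'_v-x_v)=-\operatorname{sign}(x''_v-x_v)$ for every $v$.

Otherwise call $x$ *rigid*. Let $\mathrm{Rig}_U(p)$ be the set of rigid points.

**Theorem 11.** The set $\mathrm{Rig}_U(p)$ is finite. For every Muller objective, it contains $T_U(p)$.

We use four standard facts of semialgebraic geometry [14].

- First-order definable subsets of $\mathbb R^n$ are semialgebraic.
- An infinite semialgebraic set contains an injective continuous semialgebraic arc.
- A semialgebraic function on an interval is constant or strictly monotone on each piece of a finite partition into intervals and points.
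- (Curve selection.) If $z$ is in the closure of a semialgebraic set $S$, there is a continuous semialgebraic map $\gamma$ on $[0,1]$ with $\gamma(0)=z$ and $\gamma((0,1])\subseteq S$.

*Proof.* The set $\mathrm{Rig}_U(p)$ is semialgebraic. If it were infinite, it would contain an injective arc. On some subarc, the order type is constant and each coordinate is constant or strictly monotone. An interior point of that subarc is flexible, as witnessed by nearby points on its two sides. This contradiction proves finiteness.

Now let $z=T_U(p)$, and suppose that $z$ is flexible. We derive a contradiction in four steps.

**Step 1: an increasing path through $z$.** Some nonzero sign vector $\sigma=\operatorname{sign}(x'-z)$ occurs for arbitrarily small $\delta$. Let $D\subseteq U$ be its support.

Curve selection gives arcs $x'(s),x''(s)$ in $\mathrm{Fix}_U(p)$ that start at $z$ and have its order type. For $s>0$, their differences from $z$ have sign vectors $\sigma$ and $-\sigma$. After shortening the arcs and rescaling to $s\in[0,1]$, all their coordinates in $D$ are strictly monotone. Put
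$$c(s)=\max(x'(s),x''(s)),\qquad c(-s)=\min(x'(s),x''(s)).$$
The continuous path $c:[-1,1]\to[0,1]^V$ has the following properties.

- **(P1)** We have $c(0)=z$. The coordinate $c_v$ is strictly increasing for $v\in D$ and constant otherwise.
- **(P2)** Every $c(s)$ has the order type of $z$.
- **(P3)** On $D$, we have $F(c(s))\le c(s)$ for $s\le0$, and $F(c(s))\ge c(s)$ for $s\ge0$.

Property (P3) follows from the monotonicity of $F$.

For $v\in D$, let $N_1(v)$ and $N_2(v)$ be the sets of successors at which $z$ is smallest and largest, respectively. By (P1) and (P2), each of these sets is either contained in $D$ or disjoint from $D$. Call it *live* in the first case.

Let $m_v(s)$ and $M_v(s)$ be the minimum and maximum of $c(s)$ on $N(v)$. By (P2), they are attained exactly on $N_1(v)$ and $N_2(v)$. Each function is strictly increasing if the corresponding set is live, and constant otherwise.

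**Step 2: a combinatorial decomposition.** A *region* is a nonempty set $X\subseteq D$ such that, for every $v\in X$, each live set $N_i(v)$ meets $X$. The set $D$ is a region. The *owner* of $X$ is Player 1 if $X\in\mathcal M$, and Player 2 otherwise.

For regions $Y\subseteq X$, say that Player $i$ *controls $Y$ in $X$* if
$$N_{3-i}(v)\cap X\subseteq Y\qquad\text{for all }v\in Y.$$
For each player, this relation is reflexive and transitive.

Define *pure* regions by induction on size. A region $X$ is pure if it has no proper pure subregion that is both owned and controlled in $X$ by the opponent of $X$'s owner. This definition has two consequences.

- **(R1)** Every region $X$ contains a pure region that its owner controls in $X$. Take $X$ itself if it is pure, and otherwise take a witness to its impurity.
- **(R2)** Let $Y$ be pure and owned by Player 1. Let $K$ be a region that Player 2 controls in $Y$. Then $K$ contains a pure region that Player 1 owns and controls in $K$.

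To prove (R2), apply (R1) to $K$. If the resulting region belonged to Player 2, she would control it in $Y$ by transitivity. This would contradict the purity of $Y$.

**Step 3: a minimal obstruction.** Apply (R1) to $D$, obtaining a pure region $Y_0$. Properties (P1)–(P3) are preserved by duality when $c(s)$ is replaced by $1-c(-s)$. We may therefore assume that Player 1 owns $Y_0$ and controls it in $D$.

An *obstruction* is a triple $(Y,t,g)$, where $Y$ is a pure region owned by Player 1, $t\in(-1,0]$, and $g\in[0,1]^V$, such that:

- **(O1)** $g\le z$, $\ T_Y(g)=g$, and $g=c(t)$ on $Y$;
- **(O2)** $g_w<M_v(t)$ whenever $v\in Y$, the set $N_2(v)$ is live, and $w\in N(v)\setminus Y$.

The triple $(Y_0,0,z)$ is an obstruction. Condition (O1) follows from Lemma 7(c). Condition (O2) holds because every live $N_2(v)$ with $v\in Y_0$ is contained in $Y_0$.

Choose an obstruction $(Y,t,g)$ with $|Y|$ minimal. Choose $s\in(-1,t)$ so close to $t$ that (O2) remains true with $M_v(s)$ in place of $M_v(t)$. Then
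$$g_w\le M_v(s)\qquad\text{for all }v\in Y,\ w\in N(v)\setminus Y.\tag{3}$$
When $N_2(v)$ is not live, this follows from $g\le z$ and the constancy of $M_v$.

We record a comparison. Let $r\in[s,0]$. Suppose $h=g$ outside $Y$ and $h\le c(r)$ on $Y$. Then, for every $v\in Y$,
$$\min_{N(v)}h\le m_v(r),\qquad \max_{N(v)}h\le M_v(r),\qquad F_v(h)\le F_v(c(r))\le c_v(r).\tag{4}$$
For the first inequality, use a vertex of $N_1(v)\cap Y$ if $N_1(v)$ is live. Otherwise any $w\in N_1(v)$ has $h_w=g_w\le z_w=m_v(r)$. The second inequality follows from (3). The last two follow from Lemma 4 and (P3).

**Step 4: a smaller obstruction.** Let $q$ equal $c(s)$ on $Y$ and $g$ elsewhere. By (4), $F(q)\le q$ on $Y$. However,
$$T_Y(q)=T_Y(g)=g\not\le q.$$
Since $Y\in\mathcal M$, Lemma 7(d) applies to the subsets $Y\setminus\{u\}$, for $u\in Y$. Hence there is a vertex $u\in Y$ such that
$$h:=T_{Y\setminus\{u\}}(q)\not\le q.$$
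Since $q\le g$, Lemma 7(a,c) gives $h\le g$. Also $h=g$ outside $Y$, and $h_u=c_u(s)$.

Let $r$ be the least number in $[s,t]$ with $h\le c(r)$ on $Y$. Since $h\not\le q$, we have $r>s$. By minimality and continuity, the contact set
$$K=\{v\in Y:h_v=c_v(r)\}$$
is nonempty. It does not contain $u$.

Fix $v\in K$. Lemma 7(b) gives $F_v(h)=h_v=c_v(r)$. This value lies in $(0,1)$, because $c_v$ is strictly increasing and $-1<r<1$. By (4) and the equality case of Lemma 4,
$$\min_{N(v)}h=m_v(r),\qquad \max_{N(v)}h=M_v(r).\tag{5}$$

If $w\in N_1(v)\cap Y$, then $m_v(r)\le h_w\le c_w(r)=m_v(r)$. Therefore
$$N_1(v)\cap Y\subseteq K.\tag{6}$$

Suppose $N_2(v)$ is live, and $w\in N(v)$ satisfies $h_w=M_v(r)$. Since $M_v(r)>M_v(s)$, inequality (3) forces $w\in Y$. Then $M_v(r)=h_w\le c_w(r)\le M_v(r)$. Thus, for live $N_2(v)$,
$$w\in N(v),\ h_w=M_v(r)\quad\Longrightarrow\quad w\in N_2(v)\cap K.\tag{7}$$

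By (6), every live $N_1(v)$ with $v\in K$ meets $K$. By (5) and (7), so does every live $N_2(v)$. Hence $K$ is a region, and (6) says that Player 2 controls it in $Y$.

By (R2), there is a pure region $Y'\subseteq K$ that Player 1 owns and controls in $K$. We check that $(Y',r,h)$ is an obstruction.

For (O1), we have $h\le g\le z$ and $h=c(r)$ on $Y'$. Lemma 7(c) gives $T_{Y'}(h)=h$, since $Y'\subseteq Y\setminus\{u\}$.

For (O2), let $v\in Y'$ with $N_2(v)$ live, and let $w\in N(v)$. By (5), $h_w\le M_v(r)$. By (7), equality implies $w\in N_2(v)\cap K\subseteq Y'$.

Since $u\notin Y'$, this obstruction contradicts the minimality of $|Y|$. So $z$ is rigid. ∎

## 6. Upper bounds

### 6.1 Richman bidding with a fixed number of priorities

**Lemma 12.** Let $\tau=0$. From a rational arena, one can compute in polynomial time an integer $\Delta$ with the following property. If $p$ is rational with common denominator $q$, then $T_U(p)$ is rational with a common denominator at most $\Delta q$.

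*Proof.* Let $z=T_U(p)$. Fix $x=p$ outside $U$. Consider all equations of the forms
$$x_u=x_w,\qquad x_v=0,\qquad x_v=1,\qquad x_v=\tfrac{a_v}2(x_u+x_w)-R_1(v)$$
that $z$ satisfies. We claim that $z$ is their only common solution.

Otherwise, there is a vector $h\ne0$, supported in $U$, such that $z\pm\delta h$ satisfy them for all $\delta$. For small $\delta$, these two vectors lie in $[0,1]^V$ and have the order type of $z$.

They are also fixed by $F$ on $U$. Indeed, let $v\in U$. If the unclamped expression for $F_v(z)$ equals $z_v$, that equation is preserved. If it does not, the expression lies strictly outside $[0,1]$ and $z_v\in\{0,1\}$. Both conditions persist for small $\delta$. Thus $z$ is flexible, contrary to Theorem 11.

Clear the denominators of the numbers $a_v/2$ and $R_1(v)$. The equations then have integer coefficients bounded in absolute value by a number $C\ge1$ of polynomial bit length. Their right-hand sides lie in $\frac1q\mathbb Z$. Cramer's rule gives the lemma with $\Delta=n!\,C^n$. ∎

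*Proof of the upper bounds in Theorem 3.* Let $\pi_1<\dots<\pi_d$ be the priorities. Let $U_k$ be the set of vertices of priority at most $\pi_k$, and put $U_0=\emptyset$.

For $x\in[0,1]^V$, let $\mathrm{Sol}_k(x)$ mean $T_{U_k}(x)=x$. Let $\mathrm{Cand}_k(x)$ mean that $F(x)=x$ on $U_k$ and $\mathrm{Sol}_{k-1}(x)$ holds. The predicate $\mathrm{Sol}_0$ is always true.

If $\pi_k$ is even, Corollary 8(a) gives
$$\mathrm{Sol}_k(x)\iff\mathrm{Cand}_k(x)\ \wedge\ \forall y\,\big[(y=x\text{ outside }U_k\ \wedge\ \mathrm{Cand}_k(y))\Rightarrow y\ge x\big].\tag{8}$$
If $\pi_k$ is odd, the last inequality is reversed.

The equivalence stays valid if $y$ is restricted to any set containing $T_{U_k}(x)$. For rational $x$, Lemma 12 therefore lets us restrict $y$ to rational vectors of polynomial bit length. By induction, on rational inputs,
$$\mathrm{Cand}_k\in\Pi_{k-1}^p,\qquad \mathrm{Sol}_k\in\Pi_k^p.$$

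If $\pi_d$ is even, then $\mathrm{Th}(v)\le\frac12$ exactly when some $x$ with $\mathrm{Cand}_d(x)$ has $x_v\le\frac12$. If $\pi_d$ is odd, it holds exactly when every such $x$ has $x_v\le\frac12$. Lemma 12 again restricts $x$ to polynomial bit length. This gives membership in $\Sigma_d^p$ and $\Pi_d^p$, respectively.

Büchi and co-Büchi are the two cases with $d=2$. For safety and reachability, the threshold is the least element of $\mathrm{Fix}_U(1)$ and the greatest element of $\mathrm{Fix}_U(0)$, respectively. The same argument recovers the NP and coNP bounds of [1]. ∎

### 6.2 Polynomial space for all Muller objectives and tax rates

We use the following published results.

- **Renegar [15, Part I, Theorems 1.1 and 1.2].** Consider prenex real formulas with a fixed number of quantifier blocks and $N$ variables. Suppose they involve $s$ integer polynomials of degree at most $e$ and coefficient bit length at most $L$, where $s,e,L\ge2$. Decision and quantifier elimination take parallel time $(N\log(seL))^{O(1)}$ on $L^{O(1)}(se)^{N^{O(1)}}$ processors, in addition to the cost of evaluating the formula's Boolean structure.
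- **Ben-Or, Kozen and Reif [16].** The sign vectors realized on $\mathbb R$ by a list of univariate integer polynomials can be listed in NC.
- **Thom's lemma [14].** A real root of a nonzero polynomial is determined by the signs of all derivatives of the polynomial at that root.

Uniform parallel computations of polynomial time and exponential size can be simulated in polynomial space [17]. Their outputs may be exponentially long, but any requested output bit can be recomputed in polynomial space. The same holds for a composition of a constant number of such computations.

*Proof of the upper bound in Theorem 2.*

**The recursion.** Define two procedures.

- $\mathrm{Cand}(U,x)$ accepts if $F(x)=x$ on $U$ and $\mathrm{Sol}(U\setminus\{u\},x)$ accepts for every $u\in U$.
- $\mathrm{Sol}(\emptyset,x)$ always accepts. For $U\ne\emptyset$, $\mathrm{Sol}(U,x)$ first checks $\mathrm{Cand}(U,x)$. It then examines every $y\in\mathrm{Rig}_U(x)$ for which $\mathrm{Cand}(U,y)$ accepts. It requires $y\ge x$ if $U\in\mathcal M$, and $y\le x$ otherwise.

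We claim, by induction on $|U|$, that $\mathrm{Sol}(U,x)$ accepts exactly when $T_U(x)=x$.

By the induction hypothesis, $\mathrm{Cand}$ recognizes the candidates of Corollary 8(a) for the subsets $U\setminus\{u\}$. If $x=T_U(x)$, that corollary shows that all tests pass. Conversely, suppose all tests pass. By Theorem 11, the extremal candidate $T_U(x)$ is among the vectors $y$ examined. The test gives one inequality between $x$ and $T_U(x)$, and extremality gives the other.

Thus $\mathrm{Th}(v)\le\frac12$ exactly when some $x\in\mathrm{Rig}_V(0)$ satisfies $\mathrm{Sol}(V,x)$ and $x_v\le\frac12$. The recursion has depth $O(n)$. It remains to represent its vectors and perform its tests in polynomial space.

**A finite set containing all numbers used.** Put
$$\mathcal X_0=\{0\},\qquad \mathcal X_{j+1}=\bigcup_{x\in\mathcal X_j}\ \bigcup_{U\subseteq V}\mathrm{Rig}_U(x).$$
These sets are finite by Theorem 11. They increase with $j$, since $\mathrm{Rig}_\emptyset(x)=\{x\}$. Every vector passed to a procedure lies in $\mathcal X_{n+1}$. Let $A\subset\mathbb R$ be the finite set of coordinates of vectors in $\mathcal X_{n+1}$.

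The condition $F_v(x)=x_v$ has a quantifier-free description of polynomial size and degree at most 2. To write it, distinguish the minimizing successor, the maximizing successor and the three clamping cases. Then clear the positive denominator of $P$.

Consequently, "$y\in\mathrm{Rig}_U(x)$" has a polynomial-size description with prefix $\exists\delta\,\forall x',x''$. The set $U$ can be encoded by variables restricted to $\{0,1\}$.

To define $A$, existentially quantify a chain of $n+1$ vectors and sets, and conjoin these descriptions. This gives a polynomial-size $\exists\forall$ formula of bounded degree with one free variable.

**Short names for these numbers.** Apply Renegar's quantifier elimination to that formula. The result involves univariate integer polynomials whose number, degrees and coefficient lengths are at most $2^{\mathrm{poly}}$ in the input size.

Every element of $A$ is a root of one of the nonzero polynomials in this list. Otherwise all signs would be constant near that element, and $A$ would contain an interval.

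For each nonzero polynomial $f$ in the list, apply [16] to $f$ and all its derivatives. By Thom's lemma, a root can be named by two indices: the index of $f$, and the index of a sign vector in which $f$ vanishes. Such a name has polynomially many bits.

Now consider a polynomial-size, bounded-degree formula with a fixed number of blocks, evaluated at polynomially many named numbers. Existentially quantify those numbers and conjoin their defining sign conditions. The resulting sentence has polynomially many variables and a fixed number of blocks. Its parameters $s,e,L$ are at most $2^{\mathrm{poly}}$, and its Boolean structure has polynomial depth.

Constructing and deciding this sentence composes a constant number of the parallel computations above. It therefore takes polynomial space. In particular, for named vectors we can test coordinate comparisons, the equations $F_v(x)=x_v$, and membership in $\mathrm{Rig}_U(x)$.

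**Running the recursion.** To enumerate $\mathrm{Rig}_U(x)$, enumerate all $n$-tuples of names and keep those that pass the membership test. Every required vector occurs, by the definition of $A$. Repeated names for the same vector do no harm.

Each recursion level stores only a subset of $V$, a constant number of tuples of names, and counters. The whole algorithm therefore uses polynomial space. ∎

## 7. Remaining questions

For $\tau>0$ and a fixed number $d$ of priorities, formula (8) reduces THRESH to a real sentence with $d$ quantifier blocks. Section 4 proves hardness for the corresponding Boolean level. We do not close the gap between these two bounds.

For mean-payoff objectives, Theorem 1 establishes the existence of thresholds but does not give an algorithm.
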